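\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\leftarrow}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\Rel}{\mathit{Rel}}
\newcommand{\Sel}{\mathit{Sel}}
\newcommand{\depth}{\mathit{depth}}
\newcommand{\Div}{\mathit{Div}}
\newcommand{\Obs}{\mathit{Obs}}
\newcommand{\ol}[1]{\mathbf{#1}}
\newcommand{\cp}{\mathtt{copy}}
\newcommand{\hf}{\mathtt{half}}

\begin{document}

\title{Semantics and Termination of Arbitrarily Moded\\
Logic Programs with Dynamic Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bossi, Etalle, Rossi and Smaus characterised the termination of
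input-consuming derivations for simply-moded programs, by means of a model
and a level mapping. We remove the restriction on the modes. Our criterion
is necessary and sufficient for every definite program and every set of
queries, under input-consuming derivations as well as under arbitrary delay
declarations. Its models and level mappings are defined on \emph{histories},
which record the rounds of interaction between an atom and its context.

For nicely-moded programs one round is enough, and we obtain a
characterisation by level mappings on atoms. We then show that the general
result cannot be simplified in this way: if a single clause violates a single
condition of nicely-modedness, no fixed number of rounds is enough. Finally,
for input-consuming derivations, we prove that an explicit closure of our
semantics is fully abstract with respect to termination.
\end{abstract}

\section{Introduction}

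\subsection{Background}

Whether a logic program terminates depends on the order in which its atoms
are resolved. Under \emph{dynamic scheduling} an atom waits until it is
sufficiently instantiated, and any atom that is ready may proceed.
Implementations provide \emph{delay declarations} for this purpose. A
convenient abstraction is that of \emph{input-consuming derivations}
\cite{S99}, in which no step may instantiate the input arguments of the atom
that it selects.

Consider the following program, with both predicates in mode $(\In,\Out)$:
\[
\begin{array}{l}
\cp(s(X),s(Y)) \la \cp(X,Y).\\
\hf(s(s(X)),s(Y)) \la \hf(X,Y).
\end{array}
\]
In each of the queries
\[
Q_n:\ \hf(s^n(X),Y),\ \cp(Y,X)
\qquad\quad
Q_\infty:\ \cp(s(X),Y),\ \cp(Y,X)
\]
the two atoms feed each other. The query $Q_n$ runs a knock-out tournament:
$n$ players enter a queue, and of every two who leave it one is put back. All
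its input-consuming derivations are finite, whereas $Q_\infty$ has an infinite
one. The difficulty illustrated by $Q_\infty$ is known as the problem of
\emph{circular modes} (see \cite[Section~4]{PRS02}).

The theory of input-consuming derivations has avoided this problem by
restricting the dataflow. Bossi, Etalle, Rossi and Smaus
\cite{BERS01,BERS04} proved that a \emph{simply-moded} program terminates for
all simply-moded queries if and only if it is \emph{simply-acceptable}. This
means that a level mapping decreases on recursive calls, relative to a model
of partial derivations. Smaus \cite{S04} extended the method to further
conditions on the selected atoms and to local derivations. For the larger
class of \emph{nicely-moded} programs there is a sufficient criterion
\cite{BER02}, shown there to be necessary for a subclass of the simply-moded
programs. To our knowledge, all the exact criteria in this line of work assume
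simply-modedness, up to a permutation of body atoms. They rest on the fact
that a derivation can be rearranged to run from left to right, which fails for
$Q_n$.

\subsection{Contributions}

We characterise termination with no assumption on the dataflow.

Our first result is a compositional semantics for arbitrary programs
(Theorem~\ref{thm:sem}). It is the least fixpoint of an operator on sets of
\emph{histories}, which are finite chains of instances of an atom, produced
alternately by the atom and by its context. Sequences of this kind come from
the semantics of concurrent logic languages \cite{GCLS88,BP90}.

The main result (Theorem~\ref{thm:main}) is a clause-by-clause criterion, in
terms of a model and a level mapping, that is necessary and sufficient for
termination. It applies to every program and every set of queries. It covers
input-consuming derivations, delay declarations, and combinations of the two.

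For nicely-moded programs we show that histories of one round suffice
(Theorem~\ref{thm:nice}). The criterion then has the shape of
simply-acceptability: levels are natural numbers attached to atoms, and only
recursive calls have to decrease.

One would like a criterion of this simpler shape for all programs. We prove
that there is none, in the following sense. For every $k$ there are two
modules that agree on all histories and levels involving at most $k$ rounds,
but differ in termination under a client with just one clause that is not
nicely-moded (Theorem~\ref{thm:rounds}). Moreover, we determine exactly which
information about a module is relevant to the termination of its
input-consuming clients (Theorem~\ref{thm:fa}).

Section~\ref{sec:prel} fixes the terminology, and Section~\ref{sec:open}
contains the technical lemmas. Sections~\ref{sec:sem} and~\ref{sec:term}
present the semantics and the termination criterion. Section~\ref{sec:nice}
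treats nicely-moded programs, and Section~\ref{sec:opt} proves the two
optimality results. Section~\ref{sec:concl} discusses related work.

\section{Preliminaries}\label{sec:prel}

We use the standard notions of logic programming \cite{Apt97}. A program is a
finite set of definite clauses. For syntactic objects $o$ and $o'$, we write
$o\le o'$ if $o'$ is an instance of $o$, and $o\approx o'$ if they are
variants. The predicate of an atom $A$ is $\Rel(A)$.

Derivations use relevant mgu's and clauses that are renamed apart. They need
not be maximal, and they are considered up to variance. If a finite derivation
of $Q$ computes $\theta$, then $Q\theta$ is its \emph{computed instance}. The
\emph{descendants} of an atom in a derivation are its later instances and,
recursively, the descendants of the body atoms that replace it.

\subsection{Moded Programs}

A \emph{mode} labels each argument position of a predicate as $\In$ or $\Out$.
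We write $\In(A)$ and $\Out(A)$ for the corresponding tuples of arguments.

\begin{definition}
A clause $H\la B_1,\dots,B_n$ is \emph{nicely-moded} if
\begin{itemize}
\item[(N1)] no variable occurs twice in $\Out(B_1),\dots,\Out(B_n)$;
\item[(N2)] $\In(B_i)$ and $\Out(B_j)$ share no variable when $i\le j$;
\item[(N3)] $\In(H)$ shares no variable with any $\Out(B_j)$.
\end{itemize}
It is \emph{simply-moded} if in addition all output arguments in the body are
variables. For queries the definitions are the same, without (N3). A program
has either property if all its clauses do.
\end{definition}

\subsection{Scheduling Disciplines}

\begin{definition}
A \emph{discipline} assigns to each clause $c$ a set $\Sel(c)$ of atoms, closed
under variance. A step that resolves $B$ with $c$ is \emph{permitted} if
$B\in\Sel(c)$. In the \emph{input-consuming} discipline, $B\in\Sel(c)$ iff $B$
and the renamed head of $c$ have an mgu $\mu$ with $\In(B)\mu\approx\In(B)$.
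\end{definition}

Since mgu's are unique up to renaming, this agrees with the usual requirement
that some mgu satisfies $\In(B)\mu=\In(B)$. Delay declarations give another
discipline, in which $\Sel(c)$ consists of the selectable atoms. We do not
assume that $\Sel(c)$ is closed under instantiation.

Until the end of Section~\ref{sec:term} we fix an arbitrary program $P$ and an
arbitrary discipline. Throughout, all steps are assumed to be permitted. A
query \emph{terminates} if all its derivations are finite.

The atoms of the initial query have depth $1$, and resolving an atom of depth
$d$ introduces atoms of depth $d+1$. The \emph{depth} of a finite derivation is
the largest depth of a selected atom, or $0$ if there is none. Since $P$ is
finite, a bound on the depth gives a bound on the length, and each query has
finitely many resolvents. By K\"onig's Lemma, a query therefore terminates iff
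it has finitely many derivations, iff the depths of its finite derivations are
bounded.

\section{Properties of Open Derivations}\label{sec:open}

We study a derivation of one atom while a context instantiates that atom. The
aim is Lemma~\ref{lem:comp}, which takes the place of the left-to-right
rearrangement of derivations.

\subsection{Local Substitutions}

\begin{definition}
Let $K$ be a tuple of atoms and $E$ a subtuple. A substitution $\sigma$ is
\emph{local to $E$ in $K$} if every variable of $K$ that does not occur in $E$
is fixed by $\sigma$ and does not occur in $E\sigma$. We then call $K\sigma$ an
\emph{update of $K$ at $E$}. The update is \emph{trivial} if
$E\sigma\approx E$.

We say that $S$ \emph{separates} $E$ from $F$ if
$\Var(E)\cap\Var(F)\subseteq\Var(S)$.
\end{definition}

\begin{lemma}\label{lem:local}\mbox{}
\begin{itemize}
\item[(a)] For each $E'\ge E$ there is a $\sigma$ local to $E$ in $K$ with
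$E\sigma\approx E'$. Any such $\sigma$ satisfies $K\sigma\le K\theta$ whenever
$E'\le E\theta$. In particular, $E'$ determines the update up to variance.
\item[(b)] Successive updates at $E$ compose to one update at $E$. A
substitution local to $E$ in $K$ is local to every larger subtuple of $K$, and
is local to $E$ in every subtuple of $K$ containing $E$.
\item[(c)] Let $S$ separate $E$ from $F$, and let $\sigma$ be local to $(E,S)$
in $(E,S,F)$. Then $\sigma$ is local to $S$ in $(S,F)$, and $S\sigma$ separates
$E\sigma$ from $F\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For existence, rename $E'$ apart from $K$ and match $E$ onto it. If
$E'\le E\theta$, choose $\tau$ with $E\sigma\tau=E\theta$. The variables of $K$
outside $E$ do not occur in $E\sigma$, so we may let $\tau$ agree with $\theta$
on them. Then $K\sigma\tau=K\theta$.

(b) is immediate from the definition.

(c) A variable of $F$ outside $S$ is also outside $E$. It is therefore fixed by
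$\sigma$ and does not occur in $(E,S)\sigma$. Every variable of $F\sigma$ is
either of this kind or occurs in $S\sigma$. Both claims follow.
\end{proof}

An input-consuming step can be disabled by instantiation. The next lemma,
which is needed only in Section~\ref{sec:fa}, says that this does not happen
if the instantiation merely anticipates part of the step.

\begin{lemma}[Anticipation]\label{lem:ant}
Let $B$ be an atom of the tuple $F$, and let the clause $c$, with head $H$,
share no variable with $F$ or $F\sigma$. Let $\mu$ be an mgu of $B$ and $H$
with $\In(B)\mu\approx\In(B)$. If $F\sigma\le F\mu$, then $B\sigma$ and $H$
have an mgu $\nu$, and
\[
(F\sigma,c)\nu\approx(F,c)\mu,\qquad \In(B\sigma)\nu\approx\In(B\sigma).
\]
\end{lemma}

\begin{proof}
We may assume $c\sigma=c$. Choose $\tau$ with $F\sigma\tau=F\mu$ and
$c\tau=c\mu$. It unifies $B\sigma$ and $H$, so $\nu$ exists and
$(F\sigma,c)\nu\le(F,c)\mu$. The converse inequality holds because $\sigma\nu$
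unifies $B$ and $H$. Finally,
$\In(B)\le\In(B\sigma)\le\In(B\sigma)\nu\approx\In(B)\mu\approx\In(B)$.
\end{proof}

\subsection{Histories and Runs}

\begin{definition}
A \emph{history} is a sequence $(A_1,A_1')\cdots(A_k,A_k')$ of $k\ge1$ pairs of
atoms, called \emph{rounds}, such that
$A_1\le A_1'\le A_2\le\dots\le A_k\le A_k'$. Each atom is taken up to variance.
Deleting the last atom $A_k'$ gives the \emph{call} of the history. In
particular, a single atom is a call.
\end{definition}

\begin{definition}
A \emph{state} $(I;G)$ consists of an atom $I$, the \emph{interface}, and a
query $G$. An \emph{internal step} is a derivation step of $G$, with the clause
renamed apart from the state and the mgu applied to $I$ as well. An
\emph{external step} is an update of the state at $I$, possibly trivial.

An \emph{open derivation} of $A$ starts in $(A;A)$. It consists of $k\ge1$
rounds, with one external step between consecutive rounds. Each round is a
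finite sequence of internal steps, and the first round is non-empty. Its
\emph{history} lists the interface at the beginning and at the end of each
round. Its depth is defined as for derivations.
\end{definition}

\begin{example}
The program of the introduction has an input-consuming open derivation with the
two rounds
\[
\begin{array}{l}
\bigl(\cp(s(X),Y),\ \cp(s(X),s(Y))\bigr)\\
\bigl(\cp(s(s(X)),s(Y)),\ \cp(s(s(X)),s(s(Y)))\bigr).
\end{array}
\]
Between them the context has supplied more input.
\end{example}

We now describe how a clause becomes instantiated, without mentioning
derivations. The following notion replaces the simply-local substitutions of
\cite{BERS01}. There the head and the body atoms each act once, in textual
order. Here they may act repeatedly and in any order.

\begin{definition}\label{def:run}
Let $c: H\la B_1,\dots,B_n$ be renamed apart from $A\in\Sel(c)$, and let $\mu$
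be an mgu of $A$ and $H$. A \emph{run} $r$ of $c$ on $A$ is a sequence
$C_0,\dots,C_m$ of tuples, together with \emph{labels}
$w_1,\dots,w_m\in\{0,\dots,n\}$. We require that $C_0=(H,B_1,\dots,B_n)\mu$ and
that $C_t$ is an update of $C_{t-1}$ at atom number $w_t$, the head having
number $0$. Write $C_t^i$ for atom number $i$ of $C_t$.
\begin{itemize}
\item If $t_1<\dots<t_{k-1}$ are the steps labelled $0$, then
\[
h_0(r)=(A,C^0_{t_1-1})\,(C^0_{t_1},C^0_{t_2-1})\cdots(C^0_{t_{k-1}},C^0_m),
\]
which is $(A,C^0_m)$ if there are no such steps. The call of $h_0(r)$ is
$g_0(r)$.
\item For $i\ge1$, $h_i(r)$ is the possibly empty sequence of the pairs
$(C^i_{t-1},C^i_t)$ with $w_t=i$. The call $g_i(r)$ is $h_i(r)$ followed by
$C^i_m$.
\end{itemize}
Runs of a query $Q$ are defined likewise, with $C_0=Q$ and without the label
$0$. For a set $M$ of histories, $r$ is an \emph{$M$-run} if every non-empty
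$h_i(r)$ with $i\ge1$ belongs to $M$.
\end{definition}

A \emph{realisation} of a run $r$ is a choice, for each $i\ge1$ with $h_i(r)$
non-empty, of an open derivation $\delta_i$ with history $h_i(r)$. Its depth is
the largest depth of a $\delta_i$, or $0$ if there is none. It is
\emph{successful} if for every $i\ge1$ the derivation $\delta_i$ is present and
ends with the empty query.

\begin{lemma}[Composition]\label{lem:comp}\mbox{}
\begin{itemize}
\item[(i)] There is an open derivation of $A$ that starts with $c$ and has
history $h$ and depth $d+1$ iff some run $r$ of $c$ on $A$ has $h_0(r)=h$ and a
realisation of depth $d$.
\item[(ii)] There is a finite derivation of $Q$ with computed instance $Q'$ and
depth $d$ iff some run of $Q$ ends in a variant of $Q'$ and has a realisation
of depth $d$.
\end{itemize}
In both cases the derivation ends with the empty query iff the corresponding
realisation is successful.
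\end{lemma}

\begin{proof}
We prove (i); for (ii), omit the head and the external steps.

After the first step we keep a \emph{configuration} $K=(C;G_1,\dots,G_n)$.
Here $C=(H,B_1,\dots,B_n)$ denotes the current instance of the clause, and
$G_i$ consists of the current descendants of $B_i$. The state of the open
derivation is $(H;G_1,\dots,G_n)$. We maintain the invariant that each $B_i$
separates $G_i$ from the rest of $K$. It holds initially, when $G_i=B_i$. A
configuration can change in two ways.

($\alpha$) \emph{An atom of $G_i$ is resolved.} Rename the clause apart from
$K$ and adjoin its atoms to $G_i$ for the moment. The mgu is relevant, and
hence local to $G_i$. Apply Lemma~\ref{lem:local}(b) and (c) with $S=B_i$ and
$E=G_i$. This shows that the step acts on $C$ as an update at $B_i$. For
$j\ne i$, apply them with $S=B_j$ and $F=G_j$. This shows that the step acts on
$(B_j;G_j)$ as an external step. The same applications show that the invariant
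is preserved.

($\beta$) \emph{$K$ is updated at $H$.} This acts on $C$ as an update at $H$,
and on $(H;G_1,\dots,G_n)$ as an external step. By
Lemma~\ref{lem:local}(a), every external step arises in this way. As in
($\alpha$), it acts on each $(B_j;G_j)$ as an external step and preserves the
invariant.

\emph{Only if.} Replay the open derivation on configurations. The successive
values of $C$ form a run $r$ with $h_0(r)=h$, where a step ($\alpha$) has label
$i$ and a step ($\beta$) has label $0$. The successive values of $(B_i;G_i)$,
from its first internal step to its last, form an open derivation $\delta_i$.
Each internal step makes up one round, and the updates between two such steps
are composed into one external step. The history of $\delta_i$ is $h_i(r)$.

\emph{If.} Resolve $A$ with $c$ and follow $r$, maintaining $C\approx C_t$ and
the following property. Each $(B_i;G_i)$ is an update, at the interface, of the
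state that $\delta_i$ has reached after the rounds used so far. If no round has
been used, then $G_i=B_i$.

For a step labelled $0$, perform ($\beta$). For a step labelled $i\ge1$, the
current $B_i$ is a variant of the atom with which the next round of $\delta_i$
begins. By Lemma~\ref{lem:local}(a), $(B_i;G_i)$ is then a variant of the state
in which that round begins. So we can perform its steps as steps ($\alpha$).
They compose to an update of $C$ at $B_i$ that gives the same $i$-th atom as
the step of $r$, and hence the same tuple, up to variance. The other pairs
$(B_j;G_j)$ undergo only external steps. In the end we have an open derivation
with history $h_0(r)$.

In both directions, the resolution steps after the first are exactly those of
the $\delta_i$, at a depth larger by one. This gives the claims on depth and
success.
\end{proof}

\section{A Denotational Semantics}\label{sec:sem}

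\begin{definition}
For a set $M$ of histories, let
\[
T_P(M)=\{h_0(r)\mid r\text{ is an $M$-run of a clause of }P\}.
\]
We call $M$ a \emph{history model} of $P$ if $T_P(M)\subseteq M$.
\end{definition}

A run involves finitely many histories, so $T_P$ is continuous. Hence
$M_P=\bigcup_{d\ge0}T_P^d(\emptyset)$ is the least history model.

\begin{theorem}\label{thm:sem}
$M_P$ is the set of histories of open derivations. A query $Q$ has a finite
derivation with computed instance $Q'$ iff some $M_P$-run of $Q$ ends in a
variant of $Q'$.

The same holds for derivations that end with the empty query, if throughout we
admit only runs in which no $h_i(r)$ is empty.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:comp}(i) and induction on $d$, the set $T_P^d(\emptyset)$
consists of the histories of open derivations of depth at most $d$. Thus the
$M_P$-runs are the runs that have a realisation, and the second statement is
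Lemma~\ref{lem:comp}(ii). For the last statement, use successful realisations.
\end{proof}

\section{Termination}\label{sec:term}

\begin{definition}\label{def:acc}
A \emph{level mapping} is a function $|\cdot|$ from calls to
$\mathbb N\cup\{\infty\}$, where $\infty+1=\infty$. Let $M$ be a history model
of $P$.
\begin{itemize}
\item $P$ is \emph{history-acceptable} wrt.\ $M$ and $|\cdot|$ if every $M$-run
$r$ of a clause $H\la B_1,\dots,B_n$ of $P$ satisfies
\[
|g_0(r)|\ \ge\ |g_i(r)|+1\qquad(1\le i\le n).
\]
\item A query $Q$ is \emph{bounded} wrt.\ $M$ and $|\cdot|$ if there is a
$b\in\mathbb N$ such that $|g_i(r)|\le b$ for all $M$-runs $r$ of $Q$ and all
$i$.
\end{itemize}
\end{definition}

A call omits the result of the current round. Thus the level of the head can be
changed by its context, but not by its own body. This corresponds to the
requirement in \cite{BERS01} that levels be independent of the output
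arguments. The value $\infty$ is used, as in \cite{PR99}, for calls about which
nothing is claimed.

\subsection{Sufficiency of History-Acceptability}

\begin{lemma}\label{lem:suff}
Let $P$ be history-acceptable wrt.\ $M$ and $|\cdot|$. Then an open derivation
with call $g$ has depth at most $|g|+1$, and every bounded query terminates.
\end{lemma}

\begin{proof}
We use induction on the depth $d$; the case $d=1$ is trivial. Let $d>1$. By
Lemma~\ref{lem:comp}(i) there is a run $r$ with $g_0(r)=g$ and a realisation in
which some $\delta_i$ has depth $d-1$. Since $M_P\subseteq M$, it is an
$M$-run. Extend $\delta_i$ by an external step to the $i$-th atom at the end of
$r$, and by an empty round. The result has depth $d-1$ and call $g_i(r)$. Hence
\[
d-1\le|g_i(r)|+1\le|g_0(r)|.
\]

Now let $Q$ be bounded by $b$. Decompose a finite derivation of $Q$ by
Lemma~\ref{lem:comp}(ii), and extend each $\delta_i$ in the same way. By the
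first part, the derivation has depth at most $b+1$. So $Q$ terminates.
\end{proof}

\subsection{Necessity of History-Acceptability}

Let $\ell_P(g)$ be the supremum of the depths of the open derivations with call
$g$, or $0$ if there are none.

\begin{lemma}\label{lem:nec}
$P$ is history-acceptable wrt.\ $M_P$ and $\ell_P$, and every terminating query
is bounded wrt.\ $M_P$ and $\ell_P$.
\end{lemma}

\begin{proof}
Let $r$ be an $M_P$-run of a clause. By Theorem~\ref{thm:sem} it has a
realisation, so $\ell_P(g_0(r))\ge1$ by Lemma~\ref{lem:comp}(i). Let $\delta$
be any open derivation with call $g_i(r)$, and let $B$ be its final interface.
Extend $r$ by a step labelled $i$ that updates the $i$-th atom to $B$. The new
run $r'$ has $g_0(r')=g_0(r)$, and $h_i(r')$ is the history of $\delta$. It
therefore has a realisation with $\delta_i=\delta$. By
Lemma~\ref{lem:comp}(i),
\[
\ell_P(g_0(r))\ge\depth(\delta)+1.
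\]
Taking the supremum over $\delta$ gives the required inequality.

Let $Q$ terminate, and let $b$ bound the depths of its derivations. The same
construction for a run $r$ of $Q$, with Lemma~\ref{lem:comp}(ii), gives
$\depth(\delta)\le b$. Hence $\ell_P(g_i(r))\le b$.
\end{proof}

\subsection{A Characterisation}

\begin{theorem}\label{thm:main}
Let $P$ be any program, under any discipline, and let $\mathcal Q$ be any set
of queries. The following statements are equivalent:
\begin{itemize}
\item[(i)] every query in $\mathcal Q$ terminates;
\item[(ii)] there are a history model and a level mapping wrt.\ which $P$ is
history-acceptable and every query in $\mathcal Q$ is bounded.
\end{itemize}
In (ii) one can always take $M_P$ and $\ell_P$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:suff} and~\ref{lem:nec}.
\end{proof}

The two lemmas also show that $\ell_P(g)=\infty$ iff $g$ has level $\infty$ in
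every proof that $P$ is history-acceptable. To apply the theorem one needs
neither $M_P$ nor $\ell_P$; coarse size relations may be enough.

\begin{example}\label{ex:half}
Consider the program of the introduction under the input-consuming discipline.
Write its clauses as $p_d(s^d(X),s(Y))\la p_d(X,Y)$, where $p_1=\cp$ and
$p_2=\hf$. Let $\|t\|$ be the number of leading occurrences of $s$ in $t$. Let
$M$ consist of the histories in which every round $(p_d(x,y),p_d(x',y'))$
satisfies
\begin{equation}\label{eq:ex}
\|x'\|=\|x\|,\qquad \|y'\|\le\max(\|y\|,\|x\|/d).
\end{equation}
This relation between atoms is reflexive and transitive. It holds for an
input-consuming unification with the head, since then $\|x\|\ge d$ and
$\|y'\|=\max(\|y\|,1)$. If it holds for the body atom in a step of a run, then
it holds for the head. So $M$ is a history model.

Give a call with last atom $p_d(x,y)$ the level $\|x\|$. In an $M$-run, the
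norm of the head's input is constant within a round, and it exceeds that of the
body atom's input by $d$. So the program is history-acceptable.

The tuples in an $M$-run of $Q_n$ have the form $\hf(s^n(x),y),\cp(y,x)$. By
(\ref{eq:ex}), both kinds of step preserve the property $\|x\|,\|y\|\le n$.
Thus $Q_n$ is bounded by $2n$, and it terminates.
\end{example}

Definition~\ref{def:acc} asks for a decrease on all body atoms, including the
non-recursive ones. This cannot be dropped: if we add the non-recursive clause
$q\la Q_\infty$ to the example, then $q$ does not terminate.

\section{Nicely-Moded Programs}\label{sec:nice}

From here on we use the input-consuming discipline. For nicely-moded programs,
the criterion can be simplified considerably. We use three facts from
\cite[Sections 3 and 4]{BER02}. They hold for a nicely-moded program and query,
with relevant mgu's chosen to fix the input of the selected atom.
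\begin{itemize}
\item[(F1)] Every resolvent is nicely-moded.
\item[(F2)] A step does not instantiate the atoms to the left of the selected
one.
\item[(F3)] (Left-Switching Lemma.) Suppose that a step selecting $D$ is
immediately followed by a step selecting an atom to the left of $D$. Then the
two steps can be exchanged. The new derivation is input-consuming and has the
same composed substitution and the same resulting query.
\end{itemize}

A run is \emph{ordered} if its labels are non-zero and strictly increasing. The
histories of an ordered run have at most one round, so they are just pairs of
atoms. We write $p\simeq q$ if the predicates $p$ and $q$ are mutually
recursive, that is, if each depends on the other, dependency being reflexive
and transitive.

\begin{definition}\label{def:nice}
A \emph{pair model} of $P$ is a set $M$ of one-round histories that contains
$h_0(r)$ for every ordered $M$-run $r$ of a clause of $P$ on a nicely-moded
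atom.

$P$ is \emph{nicely-acceptable} if there are a pair model $M$ and a function
$|\cdot|$ from atoms, up to variance, to $\mathbb N$ with the following
property. Take any ordered $M$-run of a clause on a nicely-moded atom $A$, with
all labels smaller than $i$, and let $B$ be the $i$-th body atom at its end. If
$\Rel(A)\simeq\Rel(B)$, then $|A|>|B|$.
\end{definition}

Let $N_P$ be the set of one-round histories $(A,A')\in M_P$ with $A$
nicely-moded. It is a pair model, because $M_P$ is a history model.

\begin{lemma}\label{lem:ord}
Let $P$ be nicely-moded.
\begin{itemize}
\item[(a)] Every pair model contains $N_P$.
\item[(b)] Let $A$ be a nicely-moded atom that does not terminate. Then for
some $i$ there is an ordered $N_P$-run of a clause on $A$, with labels smaller
than $i$, at whose end the $i$-th body atom is nicely-moded and does not
terminate. The same holds for runs of a nicely-moded query that does not
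terminate.
\end{itemize}
\end{lemma}

\begin{proof}
By (F3), a finite derivation of a nicely-moded query $B_1,\dots,B_n$ can be
\emph{sorted}, so that the steps on descendants of $B_1$ come first, then those
on descendants of $B_2$, and so on. Decompose a sorted derivation as in the
proof of Lemma~\ref{lem:comp}, and merge consecutive steps with equal labels.
Merging is possible because the corresponding rounds are separated by trivial
external steps. The result is an ordered run, and by (F1) its pairs belong to
$N_P$.

(a) A pair in $N_P$ comes from a non-empty derivation of a nicely-moded atom.
Sort its steps after the first. This exhibits the pair as $h_0(r)$ for an
ordered run $r$ whose other pairs come from shorter derivations. The claim
follows by induction on the length.

(b) Take an infinite derivation. Let $B_1,\dots,B_n$ be its first resolvent in
the case of an atom, and the query itself otherwise. Let $i$ be the least index
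such that infinitely many steps select descendants of $B_i$. Sort a finite
prefix that contains all the steps on descendants of $B_1,\dots,B_{i-1}$. Those
steps now come first, and they yield an ordered $N_P$-run with labels smaller
than $i$.

Let $B$ be the instance of $B_i$ at that point. It is nicely-moded by (F1). All
later steps select descendants of $B_i,\dots,B_n$. By (F2), those on
descendants of $B_{i+1},\dots,B_n$ leave the descendants of $B$ unchanged.
Omitting them gives an infinite derivation of $B$.
\end{proof}

\begin{theorem}\label{thm:nice}
A nicely-moded program is nicely-acceptable iff all nicely-moded queries
terminate.
\end{theorem}

\begin{proof}
Let $P$ be nicely-acceptable, and suppose that some nicely-moded query does not
terminate. By Lemma~\ref{lem:ord}(b), some nicely-moded atom $A$ does not
terminate. Let $\mathit{dep}(A)$ be the number of predicates on which $\Rel(A)$
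depends, and choose $A$ with $(\mathit{dep}(A),|A|)$ lexicographically minimal.
Lemma~\ref{lem:ord} gives a run as in Definition~\ref{def:nice} whose atom $B$
is nicely-moded and does not terminate. If $\Rel(A)\simeq\Rel(B)$, then
$\mathit{dep}(B)=\mathit{dep}(A)$ and $|B|<|A|$. Otherwise
$\mathit{dep}(B)<\mathit{dep}(A)$. Both cases contradict minimality.

Conversely, suppose that all nicely-moded queries terminate. Take $M=N_P$. Put
$|A|=\ell_P(A)$ if $A$ is nicely-moded, and $|A|=0$ otherwise. These values are
finite. A run $r$ as in Definition~\ref{def:nice} has $g_0(r)=A$ and
$g_i(r)=B$. By Lemma~\ref{lem:nec}, $|A|\ge\ell_P(B)+1>|B|$.
\end{proof}

\begin{remark}
The order of body atoms does not affect which steps are permitted. So the
theorem also applies to programs that become nicely-moded when their bodies are
reordered.

Simply-modedness is also preserved by input-consuming steps, so the proof works
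with ``simply'' in place of ``nicely'' throughout. A simply-moded atom is
determined up to variance by its input. Levels then depend on the input only,
a pair in the least model is determined by its second atom, and ordered runs
correspond to simply-local substitutions. This is the form that the criterion
takes in \cite{BERS01}.
\end{remark}

\begin{example}
For nicely-moded queries, levels must be allowed to depend on output arguments.
Consider the modes $p(\Out)$ and $q(\In)$ and the program
\[
p(X)\la q(X).\qquad\qquad q(a)\la p(Y).
\]
It is nicely-acceptable, with $|p(a)|=3$ and $|q(a)|=2$, and with $|p(t)|=1$
and $|q(t)|=0$ for $t\ne a$. Every suitable level mapping satisfies
$|p(a)|>|q(a)|>|p(Y)|$.
\end{example}

\section{Optimality}\label{sec:opt}

We now ask how much of the information in $M_P$ and $\ell_P$ is needed. We
continue to use the input-consuming discipline.

\subsection{No Bound on the Number of Rounds}

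In \cite{BERS01} and in Definition~\ref{def:nice}, a clause is checked against
the one-round behaviour of the predicates that it calls. The next theorem shows
that this is impossible beyond nicely-moded programs, even with $k$ rounds in
place of one. The construction is an iterated form of the anomaly of Brock and
Ackerman \cite{BA81}.

\begin{theorem}\label{thm:rounds}
Let $k\ge1$, and choose one of the conditions (N1)--(N3). There are
non-recursive simply-moded programs $P_k$ and $P_k'$ defining a predicate $p$,
and a program $R$ that uses none of their other predicates, such that:
\begin{itemize}
\item[(i)] $M_{P_k}$ and $M_{P'_k}$ contain the same histories of $p$ with at
most $k$ rounds, and $\ell_{P_k}$ and $\ell_{P'_k}$ agree on the calls of all
histories of $p$ with at most $k$ rounds;
\item[(ii)] all clauses of $R$ but one are simply-moded, and that one violates
only the chosen condition;
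\item[(iii)] the query $\mathtt{main}$ terminates for $P_k\cup R$ but not for
$P_k'\cup R$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $m=k+1$. For $0\le i\le m$ and $1\le j\le m$, put $e(i,j)=j$ if $j=i$, and
$e(i,j)=j-1$ otherwise. \emph{Chain $i$} consists of the clauses
\[
\begin{array}{l}
p(X,Y)\la p_{i,1}(X,Y).\\
p_{i,j}(s^{e(i,j)}(X),s(Y))\la p_{i,j+1}(s^{e(i,j)}(X),Y).\qquad(1\le j\le m)
\end{array}
\]
The body is omitted for $j=m$, and all modes are $(\In,\Out)$. Let $P_k$
consist of the chains $1,\dots,m$, and $P_k'$ of the chains $0,\dots,m$.

(i) Call the resolution of $p_{i,j}$ \emph{step $j$}. In an open derivation
along chain $i$, the state before step $j$ has the form
$(p(x,s^{j-1}(y));\,p_{i,j}(x,y))$. The step is permitted iff $x$ has at least
$e(i,j)$ leading occurrences of $s$, and $y$ either has the form $s(v)$ or is a
variable not occurring in $x$. The step leaves $x$ unchanged, and its effect on
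$y$ does not depend on $i$.

Take an open derivation along chain $0$ with at most $k$ rounds. If it does not
perform step $m$, then chain $m$ can imitate it. Otherwise two consecutive
steps $i$ and $i+1$, with $1\le i<m$, lie in the same round. The term $x$ is
the same at both, and it has at least $e(0,i+1)=i$ leading occurrences of $s$.
So chain $i$ can imitate the derivation. In either case the history and the
depth are preserved, which proves (i).

(ii) With the modes $\cp(\In,\Out)$ and $\mathtt{test}(\In)$, let $R$ be
\[
\begin{array}{l}
\mathtt{main}\la w(Z,Z).\\
w(X,X')\la p(X,Y),\ \cp(Y,X'),\ \mathtt{test}(Y).\\
\cp(s(X),s(Y))\la\cp(X,Y).\\
\mathtt{test}(s^m(Y))\la\mathtt{main}.
\end{array}
\]
In mode $w(\Out,\Out)$, the only violation is that of (N1) by the first clause.
In mode $w(\In,\Out)$, it is that of (N2) by the first clause. In mode
$w(\In,\In)$, it is that of (N3) by the second clause.

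(iii) In all three modes, $\mathtt{main}$ leads in two steps to
$p(Z,Y),\cp(Y,Z),\mathtt{test}(Y)$. After steps $1,\dots,a$ of a chain and $b$
steps of $\cp$, we have $b\le a$, $Y=s^a(Y')$ and $Z=s^b(Z')$, with $Y'$ and
$Z'$ distinct variables.

In a chain $i\ge1$, step $i$ requires $b\ge i$ at a time when $a=i-1$, so it is
never performed. Hence $a<m$ throughout, $\mathtt{test}$ is never resolved, and
all derivations are finite. In chain $0$, the next step requires only $b\ge a$.
By alternating with $\cp$ we reach $a=m$, and then $\mathtt{test}$ calls
$\mathtt{main}$ again. This can be repeated forever.
\end{proof}

Thus no criterion that consults a module only through histories and levels with
a fixed number of rounds can be both sufficient and necessary.

\subsection{Full Abstraction}\label{sec:fa}

Let $P$ and $P'$ be arbitrary moded programs, and let $\Pi$ be a set of
\emph{exported} predicates, with the same modes in both. A \emph{client} is a
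moded program $R$ with a query $Q$. We require that $R$ defines no predicate of
$\Pi$, and that the predicates of $P$ and $P'$ outside $\Pi$ occur in neither
$R$ nor $Q$. We write $P\sqsubseteq P'$ if, for every client, termination of
$Q$ for $P'\cup R$ implies termination of $Q$ for $P\cup R$.

We describe $\sqsubseteq$ in terms of $M_P$ and $\ell_P$, using tests in the
spirit of \cite{DH84}.

\begin{definition}
An \emph{experiment} is a sequence $e=A_0\,a_1\cdots a_m$, where $A_0$ is an
atom with predicate in $\Pi$. Each \emph{action} $a_j$ has the form $A?$ or
$A!$, for an atom $A$ with the same predicate. Actions and rounds operate on a
register that holds an atom $I$, initially $A_0$:
\begin{itemize}
\item $A?$ requires $A\le I$ and changes nothing;
\item $A!$ requires $I\le A$ and sets the register to $A$;
\item a round $(A,A')$ requires $I\approx A$ and sets the register to $A'$.
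\end{itemize}
A possibly empty sequence $h$ of rounds \emph{fits} $e$ if some interleaving of
$h$ with $a_1\cdots a_m$ can be executed. A call $hA$ fits $e$ if such an
execution can end with a variant of $A$ in the register. Define
\[
\begin{array}{lcl}
\Div(P)&=&\{e\mid\text{some call $g$ with $\ell_P(g)=\infty$ fits a prefix of
$e$}\},\\[1mm]
\Obs(P)&=&\Div(P)\cup\{e\mid\text{some $h$, empty or in $M_P$, fits $e$}\}.
\end{array}
\]
\end{definition}

Operationally, $P$ \emph{performs} $e$ by starting in $(A_0;A_0)$ and
interleaving internal steps with the actions of $e$. The interface plays the
role of the register, and $A!$ is an external step. We say that $P$
\emph{diverges during} $e$ if it can perform a prefix of $e$ and then make
infinitely many internal steps.

\begin{lemma}\label{lem:exp}
We have $e\in\Div(P)$ iff $P$ diverges during $e$. We have $e\in\Obs(P)$ iff
$P$ diverges during $e$ or can perform $e$.
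\end{lemma}

\begin{proof}
By Theorem~\ref{thm:sem} and Lemma~\ref{lem:local}(b), $P$ can perform $e$ iff
some $h$, empty or in $M_P$, fits $e$. So it suffices to prove the first claim.

If $P$ diverges during $e$, regard the finite prefixes of the infinite tail as
a last round. This gives open derivations of unbounded depth with a common
call, and that call fits a prefix of $e$.

Conversely, let $g=hA$ be a shortest call that fits a prefix of $e$ and has
$\ell_P(g)=\infty$. If $h$ is non-empty, its call also fits a prefix of $e$,
and so has finite level. There are then only finitely many open derivations
with history $h$. Hence, whether or not $h$ is empty, the last round of an open
derivation with call $g$ can begin in only finitely many states. One of them
allows arbitrarily many internal steps, and by K\"onig's Lemma infinitely many.
\end{proof}

\begin{theorem}\label{thm:fa}
$P\sqsubseteq P'$ iff $\Div(P)\subseteq\Div(P')$ and
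$\Obs(P)\subseteq\Obs(P')$.
\end{theorem}

\begin{proof}
\emph{Only if.} We implement an experiment $e=A_0\,a_1\cdots a_m$ by a client.
Let $\ol u_0$ be the argument tuple of $A_0$, and $\ol u_j$ that of the atom in
$a_j$. Take new predicates $t_1,\dots,t_{m+1}$. For a tuple $\ol v$ of the same
length, define an atom $D_j(\ol v)$ as follows.
\begin{itemize}
\item If $a_j$ is of the form $A?$, or $j=m+1$, then $D_j(\ol v)=t_j(\ol v)$,
with all positions input.
\item If $a_j$ is of the form $A!$, then $D_j(\ol v)=t_j(\ol u_j',\ol v)$.
Here $\ol u_j'$ is a fresh variant of $\ol u_j$ and fills the input positions,
while $\ol v$ fills the output positions.
\end{itemize}
Let $\ol Z$ be a tuple of distinct variables. For $1\le j\le m$, the program
$R$ has the clause
\[
t_j(\ol u_j)\la D_{j+1}(\ol u_j)\qquad\text{or}\qquad
t_j(\ol Z,\ol Z)\la D_{j+1}(\ol Z),
\]
according as $a_j$ is of the form $A?$ or $A!$. The query is
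$Q=A_0,D_1(\ol u_0)$.

In any derivation, the client's atom is some $D_j(\ol v)$, where $\ol v$ is the
argument tuple of the current instance of $A_0$. A step with the first kind of
clause is input-consuming iff $\ol u_j\le\ol v$, and it leaves $\ol v$
unchanged. A step with the second kind unifies $\ol v$ with the
variable-disjoint tuple $\ol u_j'$. It is input-consuming iff
$\ol v\le\ol u_j'$, and it then updates $\ol v$ to a variant of $\ol u_j$. So
the steps of $R$ are exactly the actions of $e$.

By Lemma~\ref{lem:exp}, $Q$ fails to terminate for $P\cup R$ iff
$e\in\Div(P)$. If we add the clause $t_{m+1}(\ol Z)\la t_{m+1}(\ol Z)$, then it
fails to terminate iff $e\in\Obs(P)$. The same holds for $P'$, and the two
inclusions follow.

\medskip\noindent
\emph{If.} Assume the inclusions and fix a client. The \emph{client atoms} of a
derivation are those introduced by $Q$ or by a clause of $R$. The \emph{client
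state} is the tuple of the current instances of all client atoms introduced so
far, including those already resolved. A \emph{request} is a client atom with
predicate in $\Pi$.

In a \emph{mixed derivation}, each request is assigned to $P$ or to $P'$, and
its descendants are resolved with clauses of that program. These are the steps
\emph{of} the request. The \emph{weight} is the number of requests that are
assigned to $P$ and have at least one step. A mixed derivation is \emph{solo}
if it is infinite and all but finitely many of its steps are steps of one
request.

\medskip\noindent
\emph{Claim.} Let $\delta$ be a finite or solo mixed derivation of positive
weight. Then there is a mixed derivation $\delta'$ of smaller weight such that
either $\delta'$ is solo, or $\delta$ and $\delta'$ are both finite and end in
the same client state, up to variance.

\medskip
To prove the claim, choose a request $A$ that counts towards the weight. If a
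request assigned to $P$ has infinitely many steps, choose that one. Split
$\delta$ into a finite prefix $\delta_0$ and a tail $\delta_1$, where
$\delta_1$ is empty if $\delta$ is finite, and otherwise consists of steps of a
single request.

From the moment when $A$ is introduced, let $G$ consist of its current
descendants. Let $F$ consist of the client state and all current atoms outside
$G$. As in the proof of Lemma~\ref{lem:comp}, $A$ always separates $G$ from the
rest of $F$. The steps of $A$ act on $F$ as updates at $A$. The other steps,
which we call \emph{outer}, act on $(A;G)$ as external steps.

Let $A_0$ be the initial value of $A$, and $U$ its value at the end of
$\delta_0$. Suppose that $\delta_0$ has $m$ outer steps after the introduction
of $A$, and that the $j$-th takes $A$ from $U_j$ to $V_j$. Then $P$ can perform
the experiment
\[
e=A_0\ \ U_1?\,U_1!\,V_1!\ \cdots\ U_m?\,U_m!\,V_m!\ \ U?\,U!\,.
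\]
If $\delta_1$ consists of infinitely many steps of $A$, then also
$e\in\Div(P)$. By the inclusions and Lemma~\ref{lem:exp}, one of the following
holds:
\begin{enumerate}
\item $P'$ diverges during $e$;
\item $P'$ can perform $e$, and $\delta_1$ contains no step of $A$.
\end{enumerate}

We construct $\delta'$ by copying $\delta$ up to the introduction of $A$,
assigning $A$ to $P'$, and following this behaviour of $P'$. The actions $U_j?$
and $U_j!$ together force the interface to be a variant of $U_j$ when they are
executed. So they change nothing, and need no step. We show by induction on $j$
that $V_j!$ can be carried out by the $j$-th outer step, and that $F$ then has
the same value as in $\delta$, up to variance.

Let $F_j$ be the value of $F$ in $\delta$ just before the $j$-th outer step,
and let $\mu$ be the mgu of that step. Since the previous outer step, or since
the introduction of $A$ if $j=1$, $F$ has undergone only updates at $A$, in
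both derivations. By Lemma~\ref{lem:local}(a), $F\approx F_j$ when $U_j!$ is
executed. Before $V_j!$, the program $P'$ may instantiate the interface
further, but only to an atom $W\le V_j$. So $F$ becomes an update $F_j\sigma$
of $F_j$ at $A$, and $F_j\sigma\le F_j\mu$ by Lemma~\ref{lem:local}(a). By
Lemma~\ref{lem:ant}, the outer step is still input-consuming and produces the
same $F$ as in $\delta$. In particular it takes $A$ to $V_j$, as required.

In case 1 we obtain a solo derivation. In case 2, the final actions $U?\,U!$
ensure that $F$ reaches the value it has at the end of $\delta_0$. So the
client states agree, and $\delta_1$ can be appended. In both cases the weight
has decreased. This proves the claim.

\medskip
Now suppose that $Q$ terminates for $P'\cup R$. Mixed derivations of weight $0$
are derivations for $P'\cup R$, so they are finite and finitely many. By the
claim and induction on the weight, there is no solo derivation, and finite
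mixed derivations reach only finitely many client states, up to variance.

Suppose that $Q$ had an infinite derivation for $P\cup R$. It is a mixed
derivation. Its client state can only become longer or more instantiated, and
so is eventually constant up to variance. Hence there are finitely many client
atoms and finitely many steps with clauses of $R$, and some request $A$ has
infinitely many steps. From some point on, all other steps act on $(A;G)$ as
trivial updates. Omitting them gives a solo derivation, a contradiction.
\end{proof}

So two programs are interchangeable with regard to termination, in all clients,
exactly when they have the same sets $\Div$ and $\Obs$.

\section{Conclusion}\label{sec:concl}

We have extended the characterisation of termination in \cite{BERS01,BERS04}
from simply-moded programs to all definite programs, and from input-consuming
derivations to every discipline that depends only on the selected atom and the
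clause. Level mappings on atoms suffice for nicely-moded programs. Relaxing any
one of (N1)--(N3) makes histories of unbounded length necessary, in the sense
of Theorem~\ref{thm:rounds}.

Several of our tools have a long history. Compositional and fully abstract
semantics based on sequences of interactions were given by Gerth et al.\
\cite{GCLS88} for Flat Concurrent Prolog, with divergence among the
observables, and by de Boer and Palamidessi \cite{BP90} for concurrent logic
languages. Falaschi et al.\ \cite{FGMP97} model dynamic scheduling by sets of
closure operators. What we add is a complete level-mapping criterion on top of
such a semantics. Theorem~\ref{thm:fa} also concerns a different language and a
different observable: clients are synchronised by input-consumption alone, and
only termination is observed. Its proof depends on two features of that
language. A client can test that an atom is \emph{no more} instantiated than a
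given one, and yet every step survives anticipation (Lemma~\ref{lem:ant}).

Reading a level mapping off the derivations of a terminating program is the
standard way of proving necessity \cite{AP93,BERS01}. The lexicographic
induction in Theorem~\ref{thm:nice} follows \cite{BER02,BERS01}. Measuring
calls that need not be ground goes back to work on the left-to-right selection
rule \cite{DVB92}.

Two limits of our results should be noted. Selection rules that depend on the
past of a derivation, such as the local rules treated in \cite{S04}, are not
disciplines in our sense. Also, Theorem~\ref{thm:main} is a proof method and
does not say how to find the model and the level mapping.
Example~\ref{ex:half} suggests that size relations on single rounds are a
reasonable starting point for doing so automatically.

\begin{thebibliography}{99}

\bibitem{Apt97}
K.~R. Apt. \emph{From Logic Programming to Prolog}. Prentice Hall, 1997.

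\bibitem{AP93}
K.~R. Apt and D.~Pedreschi. Reasoning about termination of pure Prolog
programs. \emph{Information and Computation}, 106(1):109--157, 1993.

\bibitem{BP90}
F.~S. de Boer and C.~Palamidessi. On the asynchronous nature of communication
in concurrent logic languages: a fully abstract model based on sequences. In
\emph{Proceedings of CONCUR'90}, LNCS 458. Springer, 1990.

\bibitem{BER02}
A.~Bossi, S.~Etalle, and S.~Rossi. Properties of input-consuming derivations.
\emph{Theory and Practice of Logic Programming}, 2(2):125--154, 2002.
arXiv:cs/0101023.

\bibitem{BERS01}
A.~Bossi, S.~Etalle, S.~Rossi, and J.-G. Smaus. Semantics and termination of
simply-moded logic programs with dynamic scheduling. In \emph{Proceedings of
ESOP 2001}, LNCS 2028. Springer, 2001. Long version: arXiv:cs/0101022.

\bibitem{BERS04}
A.~Bossi, S.~Etalle, S.~Rossi, and J.-G. Smaus. Termination of simply moded
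logic programs with dynamic scheduling. \emph{ACM Transactions on Computational
Logic}, 5(3):470--507, 2004.

\bibitem{BA81}
J.~D. Brock and W.~B. Ackerman. Scenarios: a model of non-determinate
computation. In \emph{Formalization of Programming Concepts}, LNCS 107.
Springer, 1981.

\bibitem{DH84}
R.~De Nicola and M.~Hennessy. Testing equivalences for processes.
\emph{Theoretical Computer Science}, 34:83--133, 1984.

\bibitem{DVB92}
D.~De Schreye, K.~Verschaetse, and M.~Bruynooghe. A framework for analysing the
termination of definite logic programs with respect to call patterns. In
\emph{Proceedings of FGCS'92}, 1992.

\bibitem{FGMP97}
M.~Falaschi, M.~Gabbrielli, K.~Marriott, and C.~Palamidessi. Constraint logic
programming with dynamic scheduling: a semantics based on closure operators.
\emph{Information and Computation}, 137:41--67, 1997.

\bibitem{GCLS88}
R.~Gerth, M.~Codish, Y.~Lichtenstein, and E.~Shapiro. Fully abstract
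denotational semantics for Flat Concurrent Prolog. In \emph{Proceedings of
LICS'88}. IEEE, 1988.

\bibitem{PR99}
D.~Pedreschi and S.~Ruggieri. Verification of logic programs. \emph{Journal of
Logic Programming}, 39:125--176, 1999.

\bibitem{PRS02}
D.~Pedreschi, S.~Ruggieri, and J.-G. Smaus. Classes of terminating logic
programs. \emph{Theory and Practice of Logic Programming}, 2(3):369--418, 2002.

\bibitem{S99}
J.-G. Smaus. Proving termination of input-consuming logic programs. In
\emph{Proceedings of ICLP'99}, pages 335--349. MIT Press, 1999.

\bibitem{S04}
J.-G. Smaus. Termination of logic programs using various dynamic selection
rules. In \emph{Proceedings of ICLP 2004}, LNCS 3132. Springer, 2004. Long
version: Technical Report 203, Institut f\"ur Informatik, Universit\"at
Freiburg.

\end{thebibliography}

\end{document}
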